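\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asptn}[thm]{Assumption}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Enhanced Superconductivity at a Corner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roos and Seiringer showed that at weak coupling the critical temperature of the linear BCS equation is strictly higher on a quadrant than on a half-plane, for Dirichlet and for Neumann boundary conditions.
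We give a short, self-contained proof under the same assumptions.
We insert a wall into an approximate ground state and average over the position of the wall.
The same argument compares the half-plane with the plane.
Our estimates also show that the relative differences of the three critical temperatures, which were known to tend to zero, are exponentially small in the inverse coupling constant.
\end{abstract}

\paragraph*{MSC Class:} 81Q10 (Primary) 82D55 (Secondary)

\section{Introduction}
Computations by Samoilenka and Babaev \cite{SB} indicate that in BCS theory the edges of a sample become superconducting at a higher temperature than its interior, and the corners at a higher temperature still.
For the linear BCS equation at weak coupling, the boundary effect was proved by Hainzl, Roos and Seiringer \cite{HRS} on a half-line and by Roos and Seiringer \cite{RS1} on half-spaces.
The corner effect was then proved in \cite{RS2}, through a detailed study of the ground state on the half-plane.
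We are not aware of another proof.
The purpose of this note is to give a much shorter one, which does not use that ground state.

For $n\in\{0,1,2\}$ let $\Omega_n=(0,\infty)^n\times\BR^{2-n}$.
We impose Dirichlet conditions on all these domains, or Neumann conditions on all of them.
Given a temperature $T>0$, a chemical potential $\mu$ and an interaction $\lambda V$, consider the form sum
\begin{equation}
H_T^{\Omega_n}=K_T^{\Omega_n}-\lambda V(x-y),\qquad
K_T^{\Omega_n}=\frac{-\Delta_x-\Delta_y-2\mu}{\tanh\left(\frac{-\Delta_x-\mu}{2T}\right)+\tanh\left(\frac{-\Delta_y-\mu}{2T}\right)},
\end{equation}
in the space $L^2_{\rm sym}(\Omega_n^2)$ of square integrable functions with $\psi(x,y)=\psi(y,x)$.
As in \cite{RS2}, the critical temperature of $\Omega_n$ is
\begin{equation}
T_c^n(\lambda)=\inf\{T>0 \mid \inf\sigma(H_T^{\Omega_n})\geq0\}.
\end{equation}
Define $\FT:L^1(\BR^2)\to L^2(\BS^1)$ by $\FT\psi(\omega)=\widehat\psi(\sqrt\mu\,\omega)$, with the unitary Fourier transform, and let $O_\mu=V^{1/2}\FT^\dagger\FT V^{1/2}$ on $L^2(\BR^2)$.
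Our hypotheses are those of \cite{RS2}.

\begin{asptn}\label{asptn}
The chemical potential $\mu$ is positive, and
\begin{enumerate}[(i)]
\item $V$ is radial, non-negative and not identically zero,
\item $(1+|\cdot|)V\in L^1(\BR^2)$, and $V\in L^t(\BR^2)$ for some $t>1$,
\item the largest eigenvalue $e_\mu$ of the compact operator $O_\mu$ is simple.
\end{enumerate}
\end{asptn}

\begin{rem}
The non-zero eigenvalues of $O_\mu$ are those of the convolution operator $\FT V\FT^\dagger$ on the circle.
Its eigenfunctions $e^{il\varphi}$ and $e^{-il\varphi}$ share the eigenvalue $\frac1{2\pi}\int V(r)J_l(\sqrt\mu|r|)^2\dd r>0$, where $J_l$ is the Bessel function.
By (iii), $e_\mu$ therefore belongs to $l=0$, and there is a $\gamma>0$ such that
\begin{equation}\label{gap}
\|V^{1/2}\FT^\dagger\phi\|^2\leq e_\mu\|\phi\|^2-\gamma\Big\|\phi-\frac1{2\pi}\int_{\BS^1}\phi\dd\omega\Big\|^2
\qquad\text{for all }\phi\in L^2(\BS^1).
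\end{equation}
\end{rem}

We shall prove the main theorem of \cite{RS2}, together with the corresponding inequality for the half-plane from \cite{RS1}.

\begin{thm}\label{thm1}
Under Assumption~\ref{asptn} there is a $\lambda_1>0$ such that
\[
T_c^2(\lambda)>T_c^1(\lambda)>T_c^0(\lambda)>0\qquad\text{for all }0<\lambda<\lambda_1 .
\]
\end{thm}

The second theorem of \cite{RS2} states that $T_c^2(\lambda)/T_c^0(\lambda)\to1$ as $\lambda\to0$.
With a few additional lines we obtain it with a rate.

\begin{thm}\label{thm2}
Under Assumption~\ref{asptn} there is a $c>0$ such that for all small enough $\lambda>0$
\[
0<\frac{T_c^2(\lambda)-T_c^0(\lambda)}{T_c^0(\lambda)}\leq e^{-c/\lambda}.
\]
\end{thm}

Section~\ref{sec:strategy} reduces Theorem~\ref{thm1} to three Lemmas.
The first is proved in Section~\ref{sec:basic}, where we also collect the basic estimates.
Section~\ref{sec:approx} deals with approximate ground states.
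The other two Lemmas are proved in Sections~\ref{sec:wall} and~\ref{sec:average}, and Theorem~\ref{thm2} in Section~\ref{sec:thm2}.
Some elementary computations are postponed to Section~\ref{sec:aux}.
No result of \cite{HRS,RS1,RS2} is used without proof.

\subsection{Proof strategy for Theorem~\ref{thm1}}\label{sec:strategy}
By scaling we may take $\mu=1$.
We write $m=\ln(1/T)$, $K=K_T^{\Omega_n}$ and $L=K^{-1}$.
Constants $C,c>0$ are independent of $T$, whereas $C_T$ may depend on it.
In $\pm$ and $\mp$, the upper sign is the one for Dirichlet conditions.

Let $a_T^n$ be the norm of the Birman--Schwinger operator $A_T^n=V^{1/2}LV^{1/2}\geq 0$ on $L^2_{\rm sym}(\Omega_n^2)$.
It equals $\|V^{1/2}K^{-1/2}\|^2$, the best constant in the inequality
\begin{equation}\label{best}
\langle\Phi,V\Phi\rangle\leq a_T^n\langle\Phi,K\Phi\rangle,\qquad \Phi\in L^2_{\rm sym}(\Omega_n^2).
\end{equation}
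Thus $H_T^{\Omega_n}\geq0$ if and only if $\lambda a_T^n\leq1$.
We need the following standard facts, the last one only for Theorem~\ref{thm2}.

\begin{lemma}\label{lea:basic}
\begin{enumerate}[(i)]
\item For $n\in\{0,1,2\}$ the function $T\mapsto a_T^n$ is finite and continuous.
\item As $T\to0$ we have $a_T^0=(e_\mu+o(1))m$.
\item For small $T$ and $1\leq\theta\leq2$ we have $a_T^0-a_{\theta T}^0\geq c(\theta-1)$.
\end{enumerate}
\end{lemma}

Our goal is to find a $T_0>0$ such that
\begin{equation}\label{goal}
a_T^2>a_T^1>a_T^0\qquad\text{for }0<T\leq T_0 .
\end{equation}
Fix $n\in\{0,1\}$ and write $\Omega,A,a$ for $\Omega_n,A_T^n,a_T^n$.
For every $s\in\BR$, a wall along $x_2=s$ cuts $\Omega$ into two copies of $\Omega_{n+1}$.
Let $X_s$ and $Y_s$ be the reflections $x_2\mapsto2s-x_2$ and $y_2\mapsto 2s-y_2$, acting on $L^2(\Omega^2)$.
Both commute with $K$.
Let $\Theta_s$ be the characteristic function of the set where $x$ and $y$ lie on the same side of the wall.

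By a \emph{state} we mean a normalized, bounded function $\psi\in L^2_{\rm sym}(\Omega^2)$ with bounded support.
For a state $\psi$ we set
\begin{equation}\label{trial}
\delta=\langle\psi,(1-A/a)\psi\rangle,\qquad
\Phi=\frac1aLV^{1/2}\psi,\qquad
\Psi_s=\frac12(1\mp X_s)(1\mp Y_s)\Phi .
\end{equation}
If $\delta$ is small, $\Phi$ is an approximate ground state of $K-V/a$.
The function $\Psi_s$ satisfies the boundary condition at the wall and is our trial function for $\Omega_{n+1}$.
Its energy is controlled by a gain $G$ and two error terms,
\begin{gather*}
G(s)=\frac14\|V^{1/2}(X_s+Y_s)\Phi\|^2,\\
I_1(s)=\frac1a\langle V^{1/2}\psi,LX_sV^{1/2}\psi\rangle,\qquad
I_2(s)=\|(1-\Theta_s)V^{1/2}\Psi_s\|^2 .
\end{gather*}

\begin{lemma}\label{lea:wall}
If $a_T^{n+1}\leq a_T^n$, then for every state $\psi$ and every $s\in\BR$
\begin{equation}\label{wall}
\frac12G(s)\leq2\delta\pm I_1(s)+I_2(s).
\end{equation}
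\end{lemma}

We do not estimate these terms for any particular $s$, but only on average.

\begin{lemma}\label{lea:average}
Suppose that $a_T^n\geq a_T^0$ for small $T$.
Then one can choose a length $\ell$ and a state $\psi$, both depending on $T$, such that $\ell\delta\leq1$ and, as $T\to0$,
\[
\int_\BR e^{-|s|/\ell}I_i(s)\dd s=O(1)\quad(i=1,2),\qquad
\int_\BR e^{-|s|/\ell}G(s)\dd s\to\infty .
\]
\end{lemma}

The gain describes the attraction between one particle and the mirror image of the other.
It diverges because $\Phi$ approaches $J_0(|x-y|)$ in the relative coordinate, and this function is not square integrable along any line.

To deduce Theorem~\ref{thm1}, integrate \eqref{wall} against $e^{-|s|/\ell}$.
By Lemma~\ref{lea:average} the right side stays bounded as $T\to0$, while the left side diverges.
So if $a_T^n\geq a_T^0$ for small $T$, then $a_T^{n+1}>a_T^n$ for small $T$.
Applying this to $n=0$ and then to $n=1$ gives \eqref{goal}.

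Now let $0<\lambda<\lambda_1:=1/a_{T_0}^2$.
All three critical temperatures are at most $T_0$, and they are positive because $a_T^n\geq a_T^0\to\infty$ as $T\to0$.
At $T=T_c^{n+1}(\lambda)$, continuity and \eqref{goal} give $\lambda a_T^n<\lambda a_T^{n+1}\leq1$.
The inequality $\lambda a_T^n<1$ persists at slightly lower temperatures.
Hence $T_c^n(\lambda)<T_c^{n+1}(\lambda)$, which proves Theorem~\ref{thm1}.

\begin{rem}
Reflected trial functions, and the splitting of their energy into a divergent gain and bounded errors, come from \cite{RS1,RS2}.
The role of $J_0$ along lines is pointed out in the introduction of \cite{RS1}.
What we add is the average over $s$, in the spirit of the sliding method of \cite{CLY}.
The proof in \cite{RS2} first optimizes the momentum along the edge and shows, using the main result of \cite{RS1}, that there is a ground state at this momentum.
It then needs a bound on the optimal momentum, regularity of the ground state in order to remove a cutoff, and upper and lower bounds of order $m^3$ for certain singular integrals.
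Averaging reduces the terms in \eqref{wall} to quadratic expressions which can be estimated for approximate ground states, and none of these steps is needed.
\end{rem}

\section{Basic properties of $K$ and $A_T^n$}\label{sec:basic}
We use the coordinates $r=x-y$ and $z=(x+y)/2$, with conjugate momenta $p$ and $q$.
The momenta conjugate to $x$ and $y$ are $k=q/2+p$ and $k'=q/2-p$.
On $L^2(\BR^4)$ the operator $K$ is the Fourier multiplier
\[
K=\frac{\xi+\xi'}{\tanh(\xi/2T)+\tanh(\xi'/2T)},\qquad \xi=k^2-1,\quad\xi'=k'^2-1 .
\]
Let $F_T(\xi)=\tanh(\xi/2T)/\xi$ and $\bar L=\frac12(F_T(\xi)+F_T(\xi'))$.
Note that $F_T(\xi)$ decreases in $T$ and is at most $2/(T+|\xi|)$.
The three Lemmas below are proved in Section~\ref{sec:aux}.
The bounds on $K$ and $L$ in the first one go back to \cite{HRS}.

\begin{lemma}\label{lea:symbol}
For all $T>0$,
\begin{gather}
K\geq\max\{T,\ |p^2+q^2/4-1|,\ |p\cdot q|\}\geq\tfrac13(T+|\xi|),\label{Klower}\\
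L\leq\bar L,\qquad |T\p_TL|\leq3\bar L,\qquad |\p_{q_2}L|+|\p_{q_2}^2L|\leq C_T\bar L.\label{Lupper}
\end{gather}
\end{lemma}

For $\Phi\in L^2(\Omega_n^2)$, let $\tilde\Phi$ be its extension to $\BR^4$ which is odd (Dirichlet) or even (Neumann) in each of the variables $x_i,y_i$ with $i\leq n$.
A multiplier $M$ that is even in each of the corresponding momenta $k_i,k_i'$ acts on $L^2(\Omega_n^2)$ through $\widetilde{M\Phi}=M\tilde\Phi$.
For $M=K$ this gives $K_T^{\Omega_n}$.
Since $V$ is invariant under the simultaneous reflection of $x_i$ and $y_i$,
\begin{equation}\label{extension}
\langle\tilde\Phi,K\tilde\Phi\rangle=4^n\langle\Phi,K\Phi\rangle,\qquad
\langle\tilde\Phi,V\tilde\Phi\rangle\geq2^n\langle\Phi,V\Phi\rangle .
\end{equation}
Moreover, $\tilde\Phi$ is a signed sum of $4^n$ reflections of the extension of $\Phi$ by zero.
For $M\geq0$ the Schwarz inequality thus gives
\begin{equation}\label{transfer}
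\|V^{1/2}MV^{1/2}\|_{L^2(\Omega_n^2)}\leq4^n\|V^{1/2}M^{1/2}\|_{L^2(\BR^4)}^2 ,
\end{equation}
where the subscripts indicate on which space the operators act.

Multiplication by a function $W(r)\geq0$ on $L^2(\BR^4)$ conserves $q$.
Estimating by the Hilbert--Schmidt norm at fixed $q$, we get for every multiplier $M\geq 0$
\begin{equation}\label{HS}
\|W^{1/2}M^{1/2}\|^2\leq\|W\|_1\sup_q\int_{\BR^2}M(k,q-k)\dd k .
\end{equation}
We call $W$ a \emph{weight} if $0\leq W\in L^1(\BR^2)$ and $W\leq C(1-\Delta)$ on $L^2(\BR^2)$ for some $C$.

\begin{lemma}\label{lea:weights}
Let $v(r_1)=\int_\BR V(r_1,t)\dd t$.
The functions $V$ and $|\cdot|V$ are weights, and so is every $W\in L^1(\BR^2)$ with $0\leq W(r)\leq v(r_1)$.
\end{lemma}

For $0<\eps\leq1/2$ we divide momentum space into the three sets
\begin{gather*}
S=\{|p_1|<\eps\}\cup\{|p_2|<\eps\}\cup\{|p\cdot q|<\eps|q|\},\\
E_<=\{|q|<\eps\}\setminus S,\qquad E_>=\{|q|\geq\eps\}\setminus S ,
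\end{gather*}
and write $\tilde\Phi=\Phi_S+\Phi_<+\Phi_>$ accordingly.
By \eqref{Klower} we have $K\geq\eps^2$ on $E_>$.
For $i\leq n$, changing the sign of $k_i'$ exchanges $p_i$ with $q_i/2$, and preserves both $K$ and the modulus of the Fourier transform of $\tilde\Phi$.
Every non-trivial product of these sign changes maps $E_<$ into $S$.
The $2^n$ images of $E_<$ are therefore disjoint from each other and from $E_>$, so that
\begin{equation}\label{count}
2^n\langle\Phi_<,K\Phi_<\rangle+\langle\Phi_>,K\Phi_>\rangle\leq4^n\langle\Phi,K\Phi\rangle .
\end{equation}

\begin{lemma}\label{lea:bounds}
For every weight $W$ there is a $C$ such that for $0<\tau,\eps,T\leq1/2$, on $L^2(\BR^4)$,
\begin{equation}\label{Wbounds}
W\leq C\ln(1/\tau)\,(\tau+|\xi|)\qquad\text{and}\qquad \chi_SW\chi_S\leq C\sqrt\eps\,m\,K ,
\end{equation}
where $\chi_S$ is the projection onto momenta in $S$.
\end{lemma}

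Together with \eqref{Klower}, the first of these bounds implies
\begin{equation}\label{high}
\langle u,Wu\rangle\leq C\ln(1/\tau)\langle u,Ku\rangle\qquad\text{if $K\geq\tau$ on the support of $\widehat u$}.
\end{equation}
For $\tau=T$ the condition holds for all $u$.

\subsection{Proof of Lemma~\ref{lea:basic}}
\begin{proof}
By \eqref{transfer} and \eqref{Wbounds} with $\tau=\min\{T,1/2\}$, the operator $V^{1/2}\bar LV^{1/2}$ is bounded on $L^2(\Omega_n^2)$, locally uniformly in $T$.
Part (i) thus follows from the first two bounds in \eqref{Lupper}.

For (ii) we use the usual reduction to the Fermi circle, cf.~\cite{FHNS,HLR}.
Let $B_T=V^{1/2}F_T(p^2-1)V^{1/2}$ on $L^2(\BR^2)$.
Since $V$ is a weight, the momenta $|p|>2$ contribute a uniformly bounded operator, and polar coordinates give
\[
B_T=\frac12\int_{-1}^3F_T(\xi)\,O_{1+\xi}\dd\xi+O(1).
\]
The operator $O_\nu$ has the kernel $\frac1{2\pi}V^{1/2}(r)J_0(\sqrt\nu|r-r'|)V^{1/2}(r')$, so it is continuous in $\nu\geq 0$ in Hilbert--Schmidt norm.
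The measures $F_T(\xi)\dd\xi/(2m)$ on $[-1,3]$ converge weakly to the unit mass at $0$.
Hence $B_T/m\to O_1$ in norm.
For small $T$ it follows that $\|B_T\|=(e_\mu+o(1))m$ is a simple eigenvalue.
Up to a phase, its normalized eigenvector $u_T$ converges to that of $O_1$, which is a multiple of $V^{1/2}(r)J_0(|r|)$.
As $u_T$ is either even or odd, it is even for small $T$.

It remains to see that $a_T^0=\|B_T\|$ for these $T$.
At fixed $y$ the operator $V^{1/2}F_T(\xi)V^{1/2}$ is a translate of $B_T$, and likewise for $\xi'$ at fixed $x$.
So $L\leq\bar L$ gives $a_T^0\leq\|B_T\|$.
Conversely, $L=F_T(p^2-1)$ at $q=0$.
Testing $A_T^0$ with $u_T(r)g(z)$, where $|\widehat g|^2$ tends to the unit mass at $q=0$, gives $a_T^0\geq\|B_T\|$ by Fatou's lemma.

For (iii), note that $-\p_TF_T(\xi)=(2T^2\cosh^2(\xi/2T))^{-1}$.
Thus $F_T-F_{\theta T}$ is non-negative, and at least $c(\theta-1)/T$ for $|\xi|\leq T$.
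The claim follows from
\[
a_T^0-a_{\theta T}^0\geq\langle u_{\theta T},(B_T-B_{\theta T})u_{\theta T}\rangle
\geq\frac{c(\theta-1)}{2T}\int_{-T}^T\langle u_{\theta T},O_{1+\xi}u_{\theta T}\rangle\dd\xi ,
\]
since the integrand converges uniformly to $e_\mu$.
\end{proof}

\section{Localization and asymptotic behavior of approximate ground states}\label{sec:approx}
Let $n\in\{0,1\}$.
We need two facts about approximate ground states.
The first is that they can be localized in the $z_2$-direction at a quadratic cost.

\begin{lemma}\label{lea:loc}
For all $T,\ell>0$ there is a state $\psi$ which vanishes for $|z_2|\geq\ell$ and has $\delta\leq C_T\ell^{-2}$.
\end{lemma}

The second is that at low temperature they factorize into $j(r):=J_0(|r|)$ and a slowly varying function of $z$.
For the exact ground state a related statement is proved in \cite[Section 3]{RS2}, likewise by means of the gap below $e_\mu$.
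We write $j\otimes f$ for $j(r)f(z)$, and recall that $|j|\leq1$.

\begin{lemma}\label{lea:profile}
Let $\Phi\in L^2_{\rm sym}(\Omega_n^2)$ depend on $T$ in such a way that, as $T\to0$,
\[
\langle\Phi,K\Phi\rangle\leq\frac{1+o(1)}{e_\mu m}\qquad\text{and}\qquad\langle\Phi,V\Phi\rangle\to1 .
\]
Then there are functions $f\in L^2(\BR^2)$, depending on $T$, such that $\|f\|=O(1)$, $\widehat f(q)=0$ for $|q|\geq1/m$, and $\|W^{1/2}(\tilde\Phi-j\otimes f)\|\to0$ for every weight $W$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lea:loc}}
\begin{proof}
This is a version of IMS localization \cite[Section 3.1]{CFKS}.
Pick a state $\psi_0$ with $\langle\psi_0,A\psi_0\rangle\geq a-\ell^{-2}$ and let $h(\eta)=\langle e^{i\eta z_2}\psi_0,Ae^{i\eta z_2}\psi_0\rangle$.
Conjugation by $e^{i\eta z_2}$ shifts $q_2$ by $\eta$.
Since $V^{1/2}\bar LV^{1/2}$ is bounded, \eqref{Lupper} gives $|h''|\leq C_T$, independently of $\psi_0$.

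Take a real $\zeta\in C_c^\infty((-\ell,\ell))$ with $\|\zeta\|=1$ and $\|\zeta'\|\leq C/\ell$, and let $\psi^b=\zeta(z_2-b)\psi_0$ for $b\in\BR$.
Then $|\widehat\zeta|^2$ is an even probability density with variance $\|\zeta'\|^2$.
By Plancherel's theorem in $b$ and Taylor's formula,
\[
\int_\BR\langle\psi^b,A\psi^b\rangle\dd b=\int_\BR|\widehat\zeta(\eta)|^2h(\eta)\dd\eta\geq a-C_T\ell^{-2}.
\]
Since $\int\|\psi^b\|^2\dd b=1$, some $\psi^b\neq0$ satisfies $\langle\psi^b,A\psi^b\rangle\geq(a-C_T\ell^{-2})\|\psi^b\|^2$.
We normalize this function and translate it by $-b$ in $z_2$, which commutes with $A$.
\end{proof}

\subsection{Proof of Lemma~\ref{lea:profile}}
\begin{proof}
Take $\eps=1/m$, and let $\Phi_*$ be the part of $\Phi_<$ with $||p|-1|<\eps$.
On the rest of $E_<$ we have $K\geq\eps-\eps^2/4\geq\eps^2$ by \eqref{Klower}, just as on $E_>$.
Hence \eqref{Wbounds} and \eqref{high} show that for every weight $W$
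\begin{equation}\label{prof1}
\|W^{1/2}(\tilde\Phi-\Phi_*)\|^2\leq C(\sqrt m+\ln m)\langle\Phi,K\Phi\rangle\to0 .
\end{equation}

Next we move $\Phi_*$ onto the Fermi circle.
For $(\omega,q)\in\BS^1\times\BR^2$ let
\[
\phi(\omega,q)=\int_0^2\widehat{\Phi_*}(\rho\omega,q)\rho\dd\rho,\qquad
\phi^+(\omega,q)=\int_0^2|\widehat{\Phi_*}(\rho\omega,q)|\rho\dd\rho .
\]
For $p=\rho\omega$ and $|q|<\eps$, the bound \eqref{Klower} and the substitution $u=\rho^2+q^2/4-1$ give
\[
\int_0^2K^{-1}\rho\dd\rho\leq\frac12\int_{-4}^4\frac{\dd u}{\max\{T,|u|\}}=m+1+\ln4 .
\]
By the Schwarz inequality and \eqref{count},
\begin{equation}\label{prof2}
\|\phi\|^2\leq\|\phi^+\|^2\leq(m+C)\langle\Phi_*,K\Phi_*\rangle\leq 2^n/e_\mu+o(1).
\end{equation}
After Fourier transformation in $z$,
\[
(\Phi_*-\FT^\dagger\phi)(r,q)=\frac1{2\pi}\int_{\BS^1}\int_0^2(e^{i\rho\omega\cdot r}-e^{i\omega\cdot r})\widehat{\Phi_*}(\rho\omega,q)\rho\dd\rho\dd\omega .
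\]
At fixed $r$ the $L^2$-norm of this function is at most $\min\{2,\eps|r|\}\|\phi^+\|$.
Dominated convergence in $r$ and \eqref{prof1} yield
\begin{equation}\label{prof3}
\|W^{1/2}(\tilde\Phi-\FT^\dagger\phi)\|\to0 .
\end{equation}

Finally, define $f$ by $\widehat f(q)=\frac1{2\pi}\int_{\BS^1}\phi(\omega,q)\dd\omega$.
It is bounded in $L^2$ and has the required Fourier support.
By \eqref{extension} and \eqref{prof3} with $W=V$, we have $\|V^{1/2}\FT^\dagger\phi\|^2\geq2^n-o(1)$.
Comparing this with \eqref{gap} and \eqref{prof2}, we see that $\phi-\widehat f\to0$ in $L^2(\BS^1\times\BR^2)$.
Since $W^{1/2}\FT^\dagger$ is bounded and $\FT^\dagger1=j$, the claim follows from \eqref{prof3}.
\end{proof}

\section{Proof of Lemma~\ref{lea:wall}}\label{sec:wall}
We omit the index $s$.
The function $\Psi$ is symmetric, and $X\Psi=Y\Psi=\mp\Psi$.
Its restriction to $x_2,y_2>s$ has kinetic energy $\frac14\langle\Psi,K\Psi\rangle$ and interaction energy $\frac12\|\Theta V^{1/2}\Psi\|^2$.
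If $a_T^{n+1}\leq a$, then \eqref{best} on this copy of $\Omega_{n+1}$ gives
\begin{equation}\label{wall1}
\|\Theta V^{1/2}\Psi\|^2\leq\frac a2\langle\Psi,K\Psi\rangle=a\langle K\Phi,\Psi\rangle=\langle\psi,V^{1/2}\Psi\rangle .
\end{equation}
In the middle step we used that $\frac14(1\mp X)(1\mp Y)$ is an orthogonal projection commuting with $K$.

The orthogonal projection $P=\frac12(1+XY)$ commutes with $V$ and $A$, and $P\Psi=\Psi$.
So we may replace $\psi$ by $P\psi$ on the right side of \eqref{wall1}.
From $\Psi=P\Phi\mp\frac12(X+Y)\Phi$ and $V^{1/2}\Phi=A\psi/a$ we obtain
\[
V^{1/2}\Psi=P\psi-(d\pm g),\qquad\text{where}\quad d=(1-A/a)P\psi,\quad g=\tfrac12V^{1/2}(X+Y)\Phi .
\]
Therefore \eqref{wall1} becomes
\begin{equation}\label{wall2}
I_2\geq\|V^{1/2}\Psi\|^2-\langle P\psi,V^{1/2}\Psi\rangle=\|d\pm g\|^2-\langle d,P\psi\rangle\mp\langle g,P\psi\rangle .
\end{equation}
Since $0\leq1-A/a\leq1$, we have $\|d\|^2\leq\langle d,P\psi\rangle\leq\delta$.
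In particular, $\|d\pm g\|^2\geq\frac12\|g\|^2-\|d\|^2\geq\frac12G-\delta$.
Furthermore $\langle g,P\psi\rangle=\langle g,\psi\rangle=I_1$, because $X$ and $Y$ contribute equally by the symmetry of $\psi$.
Inserting these relations into \eqref{wall2} proves \eqref{wall}. \qed

\section{Low temperature asymptotics}\label{sec:average}
This section contains the proof of Lemma~\ref{lea:average}.
The function
\[
w_\ell(k_2)=\int_\BR e^{-|s|/\ell}e^{-2isk_2}\dd s=\frac{2\ell}{1+4\ell^2k_2^2}
\]
has integral $\pi$ and concentrates at $k_2=0$ as $\ell\to\infty$.
At fixed $T$ the function $k_2\mapsto\int_\BR(T+|\xi|)^{-1}\dd k_1$ is bounded and continuous.
For each small $T$ we can thus choose $\ell\geq1/T$ so large that
\begin{equation}\label{choice}
\int_{\BR^2}\frac{w_\ell(k_2)}{T+|\xi|}\dd k\leq4\int_\BR\frac{\dd k_1}{T+|k_1^2-1|}\leq Cm
\end{equation}
and that the state $\psi$ from Lemma~\ref{lea:loc} satisfies $\ell\delta\leq1$.
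For the function $\Phi$ in \eqref{trial} we then have
\begin{equation}\label{Phi}
\|\psi-V^{1/2}\Phi\|^2=\|(1-A/a)\psi\|^2\leq\delta\leq T,\qquad
\langle\Phi,K\Phi\rangle=\frac{1-\delta}a\leq\frac1{a_T^0}=\frac{1+o(1)}{e_\mu m}.
\end{equation}
In particular, Lemma~\ref{lea:profile} applies to $\Phi$.

\subsection{The averages of $I_1$ and $I_2$}
Since $X_s=e^{-2isk_2}X_0$, we have $\int e^{-|s|/\ell}X_s\dd s=w_\ell(k_2)X_0$.
The unitary $X_0$ commutes with the non-negative multiplier $w_\ell L$.
Using \eqref{transfer}, \eqref{HS}, \eqref{Klower} and \eqref{choice}, in this order, we get
\[
\Big|\int_\BR e^{-|s|/\ell}I_1(s)\dd s\Big|\leq\frac1a\|V^{1/2}w_\ell LV^{1/2}\|
\leq\frac Ca\int_{\BR^2}\frac{w_\ell(k_2)}{T+|\xi|}\dd k\leq\frac{Cm}a=O(1).
\]

For the remaining terms we use the variable $t=2(z_2-s)$.
The reflection $Y_s$ exchanges $r_2$ and $t$, while $X_sY_s$ changes the sign of both.
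The particles are on opposite sides of the wall if and only if $|t|<|r_2|$.
Since $|\Psi_s|^2\leq|\Phi|^2+|X_s\Phi|^2+|Y_s\Phi|^2+|X_sY_s\Phi|^2$,
\[
I_2(s)\leq2\int_{\Omega^2}\Big(V(r)\chi_{|t|<|r_2|}+V(r_1,t)\chi_{|r_2|<|t|}\Big)|\Phi(r,z)|^2\dd r\dd z .
\]
Integration over $s$ gives
\[
\int_\BR I_2(s)\dd s\leq\langle\tilde\Phi,W\tilde\Phi\rangle,\qquad
W(r)=2|r_2|V(r)+\int_{|t|>|r_2|}V(r_1,t)\dd t .
\]
Both summands of $W$ have integral $2\int|r_2|V(r)\dd r<\infty$, so $W$ is a weight by Lemma~\ref{lea:weights}.
By \eqref{high} with $\tau=T$ and \eqref{Phi}, we have $\langle\tilde\Phi,W\tilde\Phi\rangle\leq Cm\langle\Phi,K\Phi\rangle=O(1)$.
As $I_2\geq0$, this is the required bound.

\subsection{The average of $G$}
Writing $X_s+Y_s=Y_s(1+X_sY_s)$ and substituting $t$ for $s$, we find
\begin{equation}\label{gain}
\int_\BR e^{-|s|/\ell}G(s)\dd s=\frac18\int_{\Omega^2\times\BR}e^{-|z_2-t/2|/\ell}\,V(r_1,t)\,|U(r,z,t)|^2\dd r\dd z\dd t ,
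\end{equation}
where $U(r,z,t)=\Phi(r,z)+\Phi(r_1,-r_2,z_1,z_2-t)$.
Fix $R>0$.
For a lower bound we restrict the integration to
\[
(r_1,r_2,t)\in(-R,R)^3,\qquad z\in Z:=\{z\in\Omega\mid |z_1|>R,\ |z_2|<\ell\}.
\]
This region is contained in $\Omega^2\times\BR$.
On it the exponential in \eqref{gain} is at least $e^{-2}$, once $T$ is so small that $\ell\geq R$.
Let $\|\cdot\|_R$ be the $L^2$-norm on this region with respect to $V(r_1,t)\dd r\dd z\dd t$.

Let $f$ be given by Lemma~\ref{lea:profile}.
Because $\widehat f$ is supported in $|q|\leq1/m$, Plancherel's theorem and the Schwarz inequality in $q_1$ give
\begin{equation}\label{slow}
\|f(\cdot-(0,t))-f\|\leq\frac{|t|}m\|f\|,\qquad
\sup_{z_1}\int_\BR|f(z)|^2\dd z_2\leq\frac{\|f\|^2}{\pi m}.
\end{equation}
The function $W_R(r)=v(r_1)\chi_{|r_2|<R}$ is a weight.
Lemma~\ref{lea:profile} and the first bound in \eqref{slow} thus imply
\begin{equation}\label{gain1}
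\|U-2j\otimes f\|_R\leq2\|W_R^{1/2}(\tilde\Phi-j\otimes f)\|+\|W_R\|_1^{1/2}\frac Rm\|f\|\to0 .
\end{equation}
We also need that $f$ keeps some mass in $Z$.
By \eqref{Phi} and Lemma~\ref{lea:profile}, $\psi-V^{1/2}j\otimes f\to0$ in $L^2(\Omega^2)$.
The state $\psi$ is normalized and vanishes for $|z_2|\geq\ell$, so
\[
1-o(1)\leq\|V\|_1\int_{z\in\Omega,\,|z_2|<\ell}|f(z)|^2\dd z\leq\|V\|_1\int_Z|f(z)|^2\dd z+O(R/m),
\]
where the last step uses the second bound in \eqref{slow}.
Combining this with \eqref{gain} and \eqref{gain1}, we arrive at
\begin{equation}\label{gain2}
\liminf_{T\to0}\int_\BR e^{-|s|/\ell}G(s)\dd s\geq\frac{e^{-2}}{2\|V\|_1}\int_{(-R,R)^3}V(r_1,t)J_0(|r|)^2\dd r\dd t .
\end{equation}
The left side does not depend on $R$.
For every $r_1$,
\[
\int_\BR J_0(|r|)^2\dd r_2\geq\int_{|r_1|}^\infty J_0(\rho)^2\dd\rho=\infty,
\]
since $J_0(\rho)=\sqrt{2/(\pi\rho)}\cos(\rho-\pi/4)+O(\rho^{-3/2})$ as $\rho\to\infty$.
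By monotone convergence the right side of \eqref{gain2} diverges as $R\to\infty$.
This proves Lemma~\ref{lea:average}. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:thm2}
Let $\Phi\in L^2_{\rm sym}(\Omega_2^2)$ with $\langle\Phi,K\Phi\rangle=1$, and decompose $\tilde\Phi$ as in Section~\ref{sec:basic} with $\eps=T^\beta$.
By \eqref{high} with $\tau=\eps^2$ and Lemma~\ref{lea:basic}(ii), we can fix $\beta>0$ such that for small $T$
\[
\langle\Phi_>,V\Phi_>\rangle\leq C\beta m\langle\Phi_>,K\Phi_>\rangle\leq\tfrac14a_T^0\langle\Phi_>,K\Phi_>\rangle .
\]
The function $\Phi_<$ is symmetric, so \eqref{best} with $n=0$ applies to it.
Moreover $\langle\Phi_<,V\Phi_>\rangle=0$, because $V$ conserves $q$.
With \eqref{count} we obtain
\[
\|V^{1/2}(\Phi_<+\Phi_>)\|^2\leq a_T^0\Big(\langle\Phi_<,K\Phi_<\rangle+\tfrac14\langle\Phi_>,K\Phi_>\rangle\Big)\leq4a_T^0 .
\]
Using \eqref{extension}, and \eqref{Wbounds} for $\Phi_S$, it follows that
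\[
2\|V^{1/2}\Phi\|\leq\|V^{1/2}\tilde\Phi\|\leq2(a_T^0)^{1/2}+CT^{\beta/4}m^{1/2}.
\]
Hence $a_T^2\leq a_T^0+CT^{\beta/4}m\leq a_T^0+T^{\beta/5}$ for small $T$.

Now let $T=T_c^0(\lambda)$.
By Lemma~\ref{lea:basic}(i), $a_T^0=1/\lambda$ and $T\to0$ as $\lambda\to0$.
By part (ii), $m=(1+o(1))/(e_\mu\lambda)$.
For $\theta=1+T^{\beta/6}$ and small $\lambda$, part (iii) gives
\[
a_{\theta T}^2\leq a_{\theta T}^0+(2T)^{\beta/5}\leq a_T^0-cT^{\beta/6}+(2T)^{\beta/5}\leq1/\lambda .
\]
Thus $T_c^2(\lambda)\leq(1+e^{-\beta m/6})T_c^0(\lambda)$, which is the upper bound.
The lower bound is contained in Theorem~\ref{thm1}. \qed

\section{Proofs of Auxiliary Lemmas}\label{sec:aux}
\subsection{Proof of Lemma~\ref{lea:symbol}}
\begin{proof}
Let $\alpha=(\xi+\xi')/2T=(p^2+q^2/4-1)/T$ and $\alpha'=(\xi-\xi')/2T=p\cdot q/T$.
The addition formulas give
\[
\frac KT=\frac{\alpha}{\sinh\alpha}(\cosh\alpha+\cosh\alpha').
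\]
The first summand is at least $\max\{1,|\alpha|\}$.
If $|\alpha'|>|\alpha|$, the second one is at least $\alpha'\coth\alpha'\geq|\alpha'|$, because $\alpha/\sinh\alpha$ decreases in $|\alpha|$.
Since $\xi=T(\alpha+\alpha')$, this proves \eqref{Klower}.

For \eqref{Lupper} we use the partial fraction expansion of $\tanh$, as in \cite{FHL,HRS}.
With sums over $w\in\pi T(2\BZ+1)$, it gives
\[
F_T(\xi)=2T\sum_w\frac1{\xi^2+w^2},\qquad L=2T\sum_w\frac1{(\xi-iw)(\xi'+iw)} .
\]
By the arithmetic--geometric mean inequality, the absolute values of the terms of $L$ add up to at most $\bar L$.
Applying $T\p_T$ multiplies a term by $1+\frac{iw}{\xi-iw}-\frac{iw}{\xi'+iw}$, which has modulus at most $3$.
One or two derivatives in $q_2$ multiply it by a factor of modulus at most $C_T$.
Indeed, $\p_{q_2}\xi=k_2$, $\p_{q_2}^2\xi=1/2$ and $1+|k|\leq C_T|\xi-iw|$, and the same holds for $\xi'$ and $k'$.
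\end{proof}

\subsection{Proof of Lemma~\ref{lea:weights}}
\begin{proof}
For $V$ the claim follows from the H\"older and Sobolev inequalities.
Let $u\in C_c^\infty(\BR^2)$.
Integrating the derivative of $|u|^2$ in the radial direction and in the $r_1$-direction, respectively, shows that
\[
\rho\int_{\BS^1}|u(\rho\omega)|^2\dd\omega\leq2\|u\|\|\nabla u\|,\qquad
\int_\BR|u(r_1,r_2)|^2\dd r_2\leq2\|u\|\|\nabla u\|
\]
for all $\rho>0$ and $r_1\in\BR$.
We integrate these bounds against $\rho V(\rho)\dd\rho$ and $v(r_1)\dd r_1$.
It follows that $|r|V(r)$ and $v(r_1)$ are both bounded by $\|V\|_1(1-\Delta)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lea:bounds}}
\begin{proof}
The first claim says that $\|W^{1/2}(\tau+|\xi|)^{-1/2}\|^2\leq C\ln(1/\tau)$.
We split the multiplier at $|k|=2$.
The part with $|k|>2$ is bounded uniformly in $\tau$, since $W(x-y)\leq C(1-\Delta_x)$.
For the other part we use \eqref{HS} and $\int_{|k|<2}(\tau+|\xi|)^{-1}\dd k\leq C\ln(1/\tau)$.

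At fixed $q$, the set $S$ is the union of at most three strips of width $2\eps$ in the $k$-plane.
By \eqref{HS} and \eqref{Klower}, the second claim follows if
\[
\int_\Sigma\frac{\dd k}{T+|\xi|}\leq C\sqrt\eps\,m
\]
uniformly over all such strips $\Sigma$.
Outside the annulus $1/2<|k|<2$ the integrand is at most $C/(1+k^2)$, which contributes at most $C\eps$.
For $1/2<\rho<2$, the condition $\rho\omega\in\Sigma$ confines the cosine of the angle between $\omega$ and the normal of $\Sigma$ to an interval of length at most $4\eps$.
Since $\arccos$ is H\"older continuous with exponent $1/2$, these $\omega$ have measure at most $C\sqrt\eps$.
The annulus therefore contributes at most $C\sqrt\eps\int_{1/2}^2(T+|\rho^2-1|)^{-1}\rho\dd\rho\leq C\sqrt\eps\,m$.
\end{proof}

\end{document}
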